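\documentclass[a4paper,12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{\bfseries Transition probability estimates on Abelian groups\\ and the number of subset sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
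We prove that a finite sequence in an Abelian group has at most $\rho^{-6}$ different subset sums, where $\rho$ is the largest atom of a uniformly random subset sum. This establishes the linear dependence between the logarithms of the two quantities which was conjectured by Jain, Sah and Sawhney. They predicted the exponent $2$; we obtain every exponent larger than $2$ at the price of a factor exponential in the additive dimension. The proofs use off- and on-diagonal estimates for a symmetric L\'evy process whose jump rates are adapted to the sequence.
\end{abstract}

\section{Introduction}

For a vector $w=(w_1,\dots,w_n)$ of real numbers, or of elements of an Abelian group, let
$$
    R(w):=\Big\{\sum_j u_jw_j \::\: u\in\{0,1\}^n\Big\},
    \qquad
    \rho(w):=\max_x\, \Pp\Big(\sum_j\epsilon_jw_j=x\Big),
$$
where $\epsilon$ is uniformly distributed on $\{0,1\}^n$. Estimating $\rho(w)$ is the Littlewood--Offord problem; classical bounds are due to Erd\H{o}s \cite{Er} and Hal\'asz \cite{Ha}. Tao and Vu \cite{TV} and Nguyen and Vu \cite{NV} described the vectors for which $\rho(w)$ is at least a negative power of $n$. Much less is known if $\rho(w)$ may be exponentially small.

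Clearly $|R(w)|\geq 1/\rho(w)$. The problem of reversing this inequality was raised by Nederlof, Pawlewicz, Swennenhuis and W\k{e}grzycki \cite{NPSW}. Write $\delta(\varepsilon)$ for the supremum of $n^{-1}\log_2|R(w)|$ over all $n$ and all $w\in\R^n$ with $\rho(w)\geq 2^{-\varepsilon n}$. They showed that $\delta(\varepsilon)\to0$ as $\varepsilon\to0$, and they based on this a faster algorithm for bin packing. Jain, Sah and Sawhney \cite{JSS} proved $\delta(\varepsilon)=O(\sqrt\varepsilon)$. They also gave an example with $\delta(\varepsilon)\geq(2-o(1))\varepsilon$ and conjectured that it is essentially extremal, i.e.\ that $\delta(\varepsilon)\leq2\varepsilon$. A short combinatorial argument, recalled in Section~\ref{sec-two}, yields $\delta(\varepsilon)=O(\varepsilon\log(1/\varepsilon))$, and we are not aware of a better bound. Since zeros can be appended to $w$, a linear bound $\delta(\varepsilon)\leq C\varepsilon$ is the same as the inequality $|R(w)|\leq\rho(w)^{-C}$ for all real vectors $w$. To our knowledge it has been open whether this holds for any constant $C$.

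Our approach uses heat kernel estimates. Knopova and Schilling \cite{KS} bound the transition density of a symmetric L\'evy process by its value on the diagonal times an explicit factor, and they treat the diagonal separately. The off-diagonal step consists in shifting the frequency variable in the Fourier integral and splitting the shifted exponent with the addition theorem for the cosine. We prove estimates of a similar form for a L\'evy process with jumps $\pm w_1,\dots,\pm w_n$. We need lower instead of upper bounds, and where \cite{KS} has an imaginary shift we have a real one, over which we average. In this form the device is Ginibre's duplication of variables \cite{Gi}, and it leads to an inequality of Regev and Stephens-Davidowitz \cite{RS}.

The main result of the paper, Theorem~\ref{main}, states that
$$
    |R(w)|\leq \rho(w)^{-6}
$$
for every $w$ in every Abelian group. Thus $\delta(\varepsilon)$ has exactly the conjectured linear order. In Section~\ref{sec-off} we derive an off-diagonal lower bound and an inequality of Stam type for the transition probabilities. In Section~\ref{sec-on} the latter is used to choose a separate jump rate for each $w_j$ while keeping the on-diagonal term under control; this is the step which removes the dependence on $n$. Section~\ref{sec-sums} contains the application to subset sums.

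We do not prove the conjecture with the constant $2$ in full generality. In Section~\ref{sec-two} we show that the exponent $2+o(1)$ is correct whenever the additive dimension of $w$ is $o(\log(1/\rho(w)))$, a regime which contains the example of \cite{JSS}.

\bigskip\noindent
\textbf{Notation.}
We put $[n]=\{1,\dots,n\}$ and $\T=\R/2\pi\Z$. For $A\subset[n]$ we denote by $|A|$ its cardinality, by $\one_A\in\R^n$ its indicator vector and by $w_A$ the vector $(w_j)_{j\in A}$; moreover $\one=\one_{[n]}$. Inequalities between vectors are understood coordinatewise, and $\log$ is the natural logarithm.

\section{Preliminary results}\label{sec-pre}

Zero entries of $w$ affect neither $R(w)$ nor $\rho(w)$, so we assume throughout that all $w_j\neq0$. Let $G$ be the Abelian group generated by $w_1,\dots,w_n$. Define $W:\Z^n\to G$ by $Wu=\sum_ju_jw_j$, and set
$$
    L:=\ker W,\qquad
    \Gamma:=\{\xi\in\T^n \::\: e^{iv\cdot\xi}=1\text{ for all }v\in L\}.
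$$
If $d\xi$ is the Haar probability measure of the compact group $\Gamma$, then $\int_\Gamma e^{iv\cdot\xi}\,d\xi$ equals $1$ for $v\in L$ and $0$ for $v\in\Z^n\setminus L$.

Let $Z^1,\dots,Z^n$ be independent simple symmetric random walks on $\Z$ in continuous time, with jump rate one and started at $0$. Their transition probabilities are $q_s(k)=e^{-s}I_k(s)$, where $I_k$ is the modified Bessel function. For a vector of rates $t\in[0,\infty)^n$ we put
$$
    X_t:=\sum_{j=1}^n Z^j_{t_j}w_j,\qquad p_t(x):=\Pp(X_t=x),\quad x\in G.
$$
So $X_t$ is the position at time one of the symmetric L\'evy process on $G$ with L\'evy measure $\frac12\sum_jt_j(\delta_{w_j}+\delta_{-w_j})$. By Fourier inversion,
\begin{equation}\label{fourier}
    p_t(Wu)=\int_\Gamma e^{iu\cdot\xi-\psi_t(\xi)}\,d\xi,
    \qquad
    \psi_t(\xi):=\sum_{j=1}^n t_j(1-\cos\xi_j).
\end{equation}
The function $p_t$ is even, it depends continuously on $t$, and $p_s*p_t=p_{s+t}$. It is strictly positive if all $t_j>0$. Since $e^{-\psi_t}>0$, formula \eqref{fourier} shows that $p_t(x)<p_t(0)$ for $x\neq0$. Restricting $w$ to $w_A$ amounts to setting $t_j=0$ for $j\notin A$.

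\begin{definition}
For $t\in[0,\infty)^n$ and $x\in G\setminus\{0\}$ let
$$
    \Phi(t):=-\log p_t(0),\qquad
    c(t,x):=\frac{p_t(x)}{p_t(0)-p_t(x)},\qquad
    c_j(t):=c(t,w_j).
$$
\end{definition}

Observe that $c_j$ is continuous and non-negative, and that $c_j(0)=0$ and $\Phi(0)=0$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[\upshape i)]
    For all $s,t\in[0,\infty)^n$ we have
    \begin{equation}\label{tangent}
        \Phi(s)-\Phi(t)\leq\sum_{j=1}^n\frac{s_j-t_j}{1+c_j(t)}.
    \end{equation}
    In particular, $\Phi$ is non-decreasing in every variable.
\item[\upshape ii)]
    $\Phi(\frac14\one)\leq\log(1/\rho(w))$.
\item[\upshape iii)]
    For $s>0$ the ratio $\kappa(s):=q_s(1)/q_s(0)$ satisfies $\frac12(1+\kappa(s))\geq e^{-1/(2s)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
i) Consider the probability measure $\mu(d\xi)=e^{-\psi_t(\xi)}\,d\xi/p_t(0)$ on $\Gamma$. By \eqref{fourier},
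$$
    \int(1-\cos\xi_j)\,\mu(d\xi)=1-\frac{p_t(w_j)}{p_t(0)}=\frac1{1+c_j(t)}.
$$
Now apply Jensen's inequality to $p_s(0)/p_t(0)=\int e^{\psi_t-\psi_s}\,d\mu$.

\medskip
ii) This is the usual first step of Hal\'asz's method. We have
$$
    \Big|\frac{1+e^{i\theta}}2\Big|=\Big(1-\frac{1-\cos\theta}{2}\Big)^{1/2}\leq e^{-(1-\cos\theta)/4},
$$
so Fourier inversion gives $\Pp(W\epsilon=x)\leq\int_\Gamma e^{-\psi_{\one/4}(\xi)}\,d\xi=p_{\one/4}(0)$ for all $x\in G$.

\medskip
iii) The law $q_s$ is the convolution of a Poisson law with its reflection. Hence it is log-concave, and $q_s(2)/q_s(0)\leq\kappa^2$, where $\kappa=\kappa(s)$. The recurrence $I_0(s)-I_2(s)=\frac2sI_1(s)$ then gives $1-\kappa^2\leq2\kappa/s$. Therefore
\begin{gather*}
    \frac2{1+\kappa}=1+\frac{1-\kappa^2}{(1+\kappa)^2}
    \leq1+\frac{2\kappa}{s(1+\kappa)^2}\leq1+\frac1{2s}\leq e^{1/(2s)}.
\qedhere
\end{gather*}
\end{proof}

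\section{Off-diagonal estimates for the transition probabilities}\label{sec-off}

The exponent $\psi_t$ is an entire function, and for real $\xi$ and complex $\zeta$
\begin{equation}\label{shift}
    \psi_t(\xi+\zeta)+\psi_t(\xi-\zeta)=2\sum_{j=1}^n t_j\,(1-\cos\xi_j\cos\zeta_j).
\end{equation}
For $\zeta=i\eta$ the left-hand side is $2\operatorname{Re}\psi_t(\xi+i\eta)$, and $\cos\zeta_j=\cosh\eta_j\geq1$. This is the computation behind the upper bound $p_t(x)\leq e^{-D_t^2(x)}p_t(0)$ of \cite{KS}. For real $\zeta$ the same identity produces a positive definite kernel, and with it a lower bound.

The resulting inequality is not new. It was found for Gaussian measures on lattices in \cite{RS}, and Price \cite{Pr} showed that heat kernels of Abelian Cayley graphs can be approximated by such measures. We give a direct proof along the lines of \cite{Gi}.

\begin{proposition}\label{harnack}
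For all $t\in[0,\infty)^n$ and $x,y\in G$,
\begin{equation}\label{par}
    p_t(y+x)\,p_t(y-x)\geq\Big(\frac{p_t(x)}{p_t(0)}\Big)^2\,p_t(y)^2.
\end{equation}
\end{proposition}
\begin{proof}
Let $\Delta$ be the compact group of all $(\xi,\eta)\in\T^n\times\T^n$ such that $\xi+\eta\in\Gamma$ and $\xi-\eta\in\Gamma$. Since $\T^n$ is divisible, the homomorphism $(\xi,\eta)\mapsto(\xi+\eta,\xi-\eta)$ maps $\Delta$ onto $\Gamma\times\Gamma$. Thus it carries Haar measure to Haar measure.

The group $\{\xi\in\T^n:2\xi\in\Gamma\}$ consists of finitely many cosets $C_1,\dots,C_N$ of $\Gamma$, because the torus $\T^n/\Gamma$ has finitely many elements of order two. We have $C_l=-C_l$, and $\Delta$ is the disjoint union of the sets $C_l\times C_l$. So the Haar measure of $\Delta$ is $N^{-1}\sum_l m_l\otimes m_l$, where $m_l$ is the $\Gamma$-invariant probability measure on $C_l$. From \eqref{fourier} and \eqref{shift} we get for $u,v\in\Z^n$
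$$
    p_t(Wu)\,p_t(Wv)
    =\frac{e^{-2\sum_jt_j}}{N}\sum_{l=1}^N\iint
    e^{i(u+v)\cdot\xi}\,e^{i(u-v)\cdot\eta}\,
    e^{2\sum_jt_j\cos\xi_j\cos\eta_j}\,m_l(d\xi)\,m_l(d\eta).
$$
We expand the last exponential in a power series. For $z\in\Z^n$, $1\leq l\leq N$ and $k\in\{0,1,2,\dots\}^n$ put
$$
    h_{l,k}(z):=\Big(\frac{e^{-2\sum_jt_j}}{N}\prod_{j}\frac{(2t_j)^{k_j}}{k_j!}\Big)^{1/2}
    \int e^{iz\cdot\xi}\prod_j(\cos\xi_j)^{k_j}\,m_l(d\xi).
$$
These numbers are real since $m_l$ is symmetric, and they form a vector $h(z)$ in $\ell_2$. The previous formula reads
$$
    p_t(Wu)\,p_t(Wv)=\langle h(u+v),h(u-v)\rangle.
$$
The case $v=0$ shows that $\|h(z)\|^2=p_t(Wz)\,p_t(0)$ for all $z$. With $y=Wu$ and $x=Wv$, inequality \eqref{par} is now the Cauchy--Schwarz inequality.
\end{proof}

Our first consequence is a lower bound which is uniform over all subset sums.

\begin{corollary}\label{offdiag}
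Let $t\in(0,\infty)^n$ and let $\epsilon$ be independent of $X_t$. Then
\begin{equation}\label{lower}
    \Pp(X_t+W\epsilon=x)\geq \exp\Big(-\sum_{j=1}^n\frac1{2t_j}\Big)\,p_t(0)
    \quad\text{for all}\quad x\in R(w).
\end{equation}
In particular,
\begin{equation}\label{count}
    \log|R(w)|\leq\Phi(t)+\sum_{j=1}^n\frac1{2t_j}.
\end{equation}
\end{corollary}
\begin{proof}
Proposition~\ref{harnack}, applied to the group $\Z$ with the single generator $1$, gives $q_s(k+1)q_s(k-1)\geq\kappa(s)^2q_s(k)^2$. Let $z\in\{-1,0,1\}^n$. Since $L=-L$ and $q_s$ is even,
\begin{align*}
    p_t(Wz)
    &=\frac12\sum_{v\in L}\Big(\prod_jq_{t_j}(v_j+z_j)+\prod_jq_{t_j}(v_j-z_j)\Big)\\
    &\geq\sum_{v\in L}\prod_j\sqrt{q_{t_j}(v_j+z_j)\,q_{t_j}(v_j-z_j)}
    \;\geq\; p_t(0)\prod_j\kappa(t_j)^{|z_j|}.
\end{align*}
If $x=Wu$ with $u\in\{0,1\}^n$, then the variables $|u_j-\epsilon_j|$ are independent and uniform on $\{0,1\}$. Hence
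$$
    \Pp(X_t+W\epsilon=x)=\Ee\,p_t\big(W(u-\epsilon)\big)\geq p_t(0)\prod_j\frac{1+\kappa(t_j)}2,
$$
and \eqref{lower} follows from Lemma~\ref{basic} iii). Summing \eqref{lower} over $x\in R(w)$ yields \eqref{count}.
\end{proof}

The second consequence says that $c(\cdot,x)$ is superadditive. It resembles Stam's inequality \cite{St} for the reciprocal of the Fisher information; see \cite{Ka} for a discrete version of that inequality. Here the Fisher information is replaced by a quantity which involves only two values of $p_t$.

\begin{proposition}\label{stam}
For all $s,t\in[0,\infty)^n$ and $x\in G\setminus\{0\}$,
$$
    c(s+t,x)\geq c(s,x)+c(t,x).
$$
In particular, if $k\geq1$ is an integer and $s\geq kt$, then $c_j(s)\geq k\,c_j(t)$ for all $j$.
\end{proposition}
\begin{proof}
By continuity we may assume that all coordinates of $s$ and $t$ are positive, so that $f:=p_s$ and $g:=p_t$ have no zeros. Write $\nabla f(y):=f(y+x)-f(y)$ and $\bar f(y):=\frac12(f(y+x)+f(y))$, and let
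$$
    U:=\frac{\nabla f}{2\bar f},\qquad V:=\frac{\nabla g}{2\bar g}.
$$
Then $|U|,|V|\leq1$, and
$$
    \nabla f\,\nabla g=4\bar f\bar g\,UV,\qquad \nabla(fg)=2\bar f\bar g\,(U+V).
$$
As $f$ and $g$ are even, $\sum_yf(y)g(y)=p_{s+t}(0)$ and $\sum_y\nabla f(y)\nabla g(y)=2(p_{s+t}(0)-p_{s+t}(x))$. For $\lambda\in[0,1]$ put $F:=\lambda^2U+(1-\lambda)^2V$. We have
$$
    (U+V)F-UV=\big(\lambda U-(1-\lambda)V\big)^2\geq0.
$$
A summation by parts, in which all series converge absolutely, now gives
\begin{equation}\label{parts}
\begin{aligned}
    p_{s+t}(0)-p_{s+t}(x)
    &=2\sum_{y\in G}\bar f(y)\bar g(y)\,U(y)V(y)
    \leq\sum_{y\in G}\nabla(fg)(y)\,F(y)\\
    &=\sum_{y\in G}f(y)g(y)\,\big(F(y-x)-F(y)\big).
\end{aligned}
\end{equation}

Next, $U(y)=\tanh\alpha(y)$ with $\alpha(y):=\frac12\log\big(f(y+x)/f(y)\big)$. By \eqref{par},
$$
    \alpha(y-x)-\alpha(y)\leq\beta:=\log\frac{f(0)}{f(x)}.
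$$
On an interval of length $\beta$ the function $\tanh$ increases by at most $2\tanh(\beta/2)$. Thus
$$
    U(y-x)-U(y)\leq2\,\frac{f(0)-f(x)}{f(0)+f(x)}=\frac1{c(s,x)+\frac12},
$$
and the same holds for $V$ with $t$ in place of $s$. We insert these bounds in \eqref{parts} and divide by $p_{s+t}(0)$:
$$
    \frac1{1+c(s+t,x)}\leq\frac{\lambda^2}{c(s,x)+\frac12}+\frac{(1-\lambda)^2}{c(t,x)+\frac12}.
$$
For $\lambda=(c(s,x)+\frac12)/(1+c(s,x)+c(t,x))$ the right-hand side equals $1/(1+c(s,x)+c(t,x))$, which proves the first assertion. The second follows by writing $s=t+\dots+t+(s-kt)$, since $c\geq0$.
\end{proof}

\section{An on-diagonal estimate for adapted jump rates}\label{sec-on}

It remains to find rates for which the right-hand side of \eqref{count} is of the order of $\Phi(\frac14\one)$. Let us first see what equal rates give. By Jensen's inequality, $\Phi(s\one)\leq4s\,\Phi(\frac14\one)$ for $s\geq\frac14$. Optimizing \eqref{count} over $t=s\one$ we obtain
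$$
    \log|R(w)|\leq\sqrt{8n\log(1/\rho(w))},
$$
which is the order of the bound in \cite{JSS}. To go further we let the rates depend on $j$. The reweighting is similar in spirit to Lewis' change of density \cite{Le}, although we use no result from that theory.

\begin{theorem}\label{rates}
For every integer $a\geq1$ there exists $T\in(0,\infty)^n$ such that
\begin{equation}\label{ondiag}
    \Phi(T)+\sum_{j=1}^n\frac1{2T_j}
    \leq\Phi\big(\tfrac a4\one\big)+\Big(1+\frac{16}{2a-1}\Big)\,\Phi\big(\tfrac14\one\big).
\end{equation}
\end{theorem}

In the proof we move along two sequences of rate vectors at the same time. One increases from $\frac a4\one$ to $T$, and the other decreases from $\frac14\one$ to $0$. Proposition~\ref{stam} allows us to pay for the growth of $\Phi$ along the first sequence with its decay along the second.

\begin{proof}
Set $\omega:=(2a-1)/16$, and define for $k\geq a$
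$$
    \tau_a:=\frac14,\qquad \tau_{k+1}:=\frac{2k}{2k+1}\,\tau_k,\qquad \sigma_k:=k\tau_k.
$$
Then $\tau_k$ decreases to $0$. The sequence $(2k-1)\tau_k^2$ is increasing, because consecutive terms have the ratio $4k^2/(4k^2-1)$, and its first term is $\omega$. Therefore $2\sigma_k\tau_k\geq\omega$, and we have
\begin{equation}\label{seq}
    \sigma_{k+1}-\sigma_k=\frac{k\tau_k}{2k+1}=k(\tau_k-\tau_{k+1}),
    \qquad
    \frac1{2\sigma_k}\leq\frac{\tau_k}{\omega}.
\end{equation}

Starting from $A_a:=[n]$ and $T^a:=\frac a4\one$ we define recursively
$$
    t^k:=\tau_k\one_{A_k},\qquad
    A_{k+1}:=\{j\in A_k \::\: c_j(t^k)>\omega\},\qquad
    T^{k+1}:=T^k+(\sigma_{k+1}-\sigma_k)\one_{A_{k+1}}.
$$
Since $t^k\to0$ and $c_j(0)=0$, there is some $N$ with $A_N=\emptyset$. Let $T:=T^N$. By construction, $T^k_j=\sigma_k$ for $j\in A_k$, and $T_j=\sigma_k$ for $j\in A_k\setminus A_{k+1}$. In particular $T^k\geq kt^k$, and Proposition~\ref{stam} gives
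\begin{equation}\label{updown}
    c_j(T^k)\geq k\,c_j(t^k).
\end{equation}
Fix $k$ with $a\leq k<N$. There are two kinds of indices in $A_k$.

\medskip
\emph{Case 1.} Let $j\in A_{k+1}$. Then $c_j(t^k)>\omega$, and by \eqref{seq} and \eqref{updown}
$$
    \frac{T^{k+1}_j-T^k_j}{1+c_j(T^k)}
    \leq\frac{k(\tau_k-\tau_{k+1})}{k\,c_j(t^k)}
    \leq\Big(1+\frac1\omega\Big)\frac{t^k_j-t^{k+1}_j}{1+c_j(t^k)}.
$$

\emph{Case 2.} Let $j\in A_k\setminus A_{k+1}$. Then $c_j(t^k)\leq\omega$, $t_j^{k+1}=0$ and $T^{k+1}_j=T^k_j=T_j$. By \eqref{seq},
$$
    \frac1{2T_j}\leq\frac{\tau_k}\omega
    \leq\Big(1+\frac1\omega\Big)\frac{t^k_j-t^{k+1}_j}{1+c_j(t^k)}.
$$

Outside $A_k$ neither sequence moves. We add the above estimates and use \eqref{tangent} twice, first at the point $T^k$ and then at the point $t^k$:
\begin{align*}
    \Phi(T^{k+1})-\Phi(T^k)+\sum_{j\in A_k\setminus A_{k+1}}\frac1{2T_j}
    &\leq\Big(1+\frac1\omega\Big)\sum_{j=1}^n\frac{t^k_j-t^{k+1}_j}{1+c_j(t^k)}\\
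    &\leq\Big(1+\frac1\omega\Big)\big(\Phi(t^k)-\Phi(t^{k+1})\big).
\end{align*}
Since $t^a=\frac14\one$ and $t^N=0$, summation over $k$ proves \eqref{ondiag}.
\end{proof}

With $a=3$ and the crude bound $\Phi(\frac34\one)\leq3\Phi(\frac14\one)$, the estimates \eqref{count} and \eqref{ondiag} and Lemma~\ref{basic} ii) already imply $|R(w)|\leq\rho(w)^{-36/5}$. To lower the exponent we need a better bound for $\Phi(\frac a4\one)$. For $c\geq0$ let
$$
    P_a(c):=\sum_{k=1}^{a-1}\frac1{1+kc},\qquad
    Q(c):=\sum_{l=1}^\infty\frac1{(l+1)(l+c)}.
$$

\begin{lemma}\label{compare}
Let $K>0$ and suppose that $c_j(\frac14\one)\geq K$ for all $j$. Then, for every integer $a\geq1$,
$$
    \Phi\big(\tfrac a4\one\big)\leq\Big(1+\frac{P_a(K)}{Q(K)}\Big)\,\Phi\big(\tfrac14\one\big).
$$
\end{lemma}
\begin{proof}
Write $b_j:=c_j(\frac14\one)$. By Proposition~\ref{stam} we have $c_j(\frac k4\one)\geq kb_j$ and $c_j(\frac1{4l}\one)\leq b_j/l$ for all integers $k,l\geq1$. Hence \eqref{tangent} gives
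\begin{align*}
    \Phi\big(\tfrac{k+1}4\one\big)-\Phi\big(\tfrac k4\one\big)
    &\leq\frac14\sum_j\frac1{1+kb_j},\\
    \Phi\big(\tfrac1{4l}\one\big)-\Phi\big(\tfrac1{4(l+1)}\one\big)
    &\geq\frac1{4l(l+1)}\sum_j\frac1{1+b_j/l}
    =\frac14\sum_j\frac1{(l+1)(l+b_j)}.
\end{align*}
Summing over $1\leq k<a$ and over $l\geq1$, respectively, we find
$$
    \Phi\big(\tfrac a4\one\big)-\Phi\big(\tfrac14\one\big)\leq\frac14\sum_jP_a(b_j),
    \qquad
    \Phi\big(\tfrac14\one\big)\geq\frac14\sum_jQ(b_j).
$$
The function $c\mapsto(1+kc)/(l+c)$ is non-decreasing because $kl\geq1$. So $(1+kc)Q(c)$ is non-decreasing for every $k$, and $P_a/Q$ is non-increasing. Thus $P_a(b_j)\leq Q(b_j)\,P_a(K)/Q(K)$ for all $j$, and the claim follows.
\end{proof}

\section{An application to subset sums}\label{sec-sums}

We can now state the main result.

\begin{theorem}\label{main}
Let $w_1,\dots,w_n$ be elements of an Abelian group. Then
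$$
    \rho(w)^{-1}\leq|R(w)|\leq\rho(w)^{-6}.
$$
\end{theorem}

Before proving it we dispose of the indices which violate the hypothesis of Lemma~\ref{compare}. For $A\subset[n]$ we abbreviate $\Phi_A:=\Phi(\frac14\one_A)$, and we put
$$
    E(K,a):=2+\frac{16}{2a-1}+\frac{P_a(K)}{Q(K)}.
$$

\begin{lemma}\label{peel}
Let $K>0$. There is a partition $[n]=J\cup S$ such that, for every integer $a\geq1$,
\begin{gather}
    \log|R(w)|\leq|S|\log2+E(K,a)\,\Phi_J,\label{peel1}\\
    \frac{|S|}{4(1+K)}\leq\min\big\{\Phi_{[n]}-\Phi_J,\;\Phi_S\big\}.\label{peel2}
\end{gather}
\end{lemma}
\begin{proof}
Begin with $A=[n]$. As long as some $j\in A$ satisfies $c_j(\frac14\one_A)<K$, remove one such index from $A$. Let $J$ be the final set, and let $S$ consist of the removed indices $j_1,\dots,j_m$, listed in the order of removal.

If $J\neq\emptyset$, the vector $w_J$ satisfies the hypothesis of Lemma~\ref{compare}. Applying this lemma, Theorem~\ref{rates} and \eqref{count} to $w_J$, we get $\log|R(w_J)|\leq E(K,a)\Phi_J$. For $J=\emptyset$ this is trivial. Each further entry at most doubles the number of subset sums, which proves \eqref{peel1}.

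Put $S_i:=\{j_i,\dots,j_m\}$ and $S_{m+1}:=\emptyset$. By construction, $c_{j_i}(\frac14\one_{B\cup S_i})<K$ for $B=J$. By the monotonicity in Proposition~\ref{stam}, the same is true for $B=\emptyset$. In both cases \eqref{tangent} yields
$$
    \Phi_{B\cup S_i}-\Phi_{B\cup S_{i+1}}\geq\frac1{4(1+K)},
$$
and \eqref{peel2} follows by summing over $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The lower bound holds because $W\epsilon$ takes its values in $R(w)$. For the upper bound we choose $K=1$ and $a=5$. Then $P_5(1)=\frac{77}{60}$ and $Q(1)=\frac{\pi^2}6-1>\frac{77}{120}$, so that
$$
    E(1,5)<2+\frac{16}9+2<6.
$$
Since also $8\log2<6$, Lemma~\ref{peel} and Lemma~\ref{basic} ii) give
\begin{gather*}
    \log|R(w)|\leq8\log2\,\big(\Phi_{[n]}-\Phi_J\big)+6\,\Phi_J
    \leq6\,\Phi_{[n]}\leq6\log\frac1{\rho(w)}.
\qedhere
\end{gather*}
\end{proof}

The next example is the one of \cite{JSS}. It shows that the exponent $6$ cannot be replaced by a number smaller than $2$.

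\begin{example}\label{blocks}
Let $n=rk$, and let $w$ contain each of the integers $1,k+1,\dots,(k+1)^{r-1}$ exactly $k$ times. Then
$$
    |R(w)|=(k+1)^r,\qquad
    \rho(w)=\bigg(2^{-k}\binom{k}{\lfloor k/2\rfloor}\bigg)^r.
$$
As $k\to\infty$ we have $\log(1/\rho(w))\sim\frac r2\log k$ and $\log|R(w)|\sim r\log k$, uniformly in $r$.
\end{example}

Together with Theorem~\ref{main} this determines the order of $\delta(\varepsilon)$.

\begin{corollary}
We have $\delta(\varepsilon)\leq6\varepsilon$ for all $\varepsilon>0$, and $\delta(\varepsilon)\geq(2-o(1))\varepsilon$ as $\varepsilon\to0$.
\end{corollary}

\begin{remark}
The numbers $\log|R(w)|$ and $\log(1/\rho(w))$ are the R\'enyi entropies of $W\epsilon$ of orders $0$ and $\infty$. By Theorem~\ref{main}, all R\'enyi entropies of $W\epsilon$, including the Shannon entropy, agree up to the factor $6$.
\end{remark}

\section{Estimates with the conjectured exponent}\label{sec-two}

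In this last section we show that any excess over the exponent $2$ is controlled by the additive dimension.

\begin{definition}
A set $I\subset[n]$ is \emph{dissociated} if the $2^{|I|}$ subset sums of $w_I$ are pairwise different. The \emph{additive dimension} $d(w)$ is the largest cardinality of a dissociated set.
\end{definition}

Conditioning on the variables $\epsilon_j$ outside a dissociated set shows that $\rho(w)\leq2^{-d(w)}$. In Example~\ref{blocks} we have $d(w)=r$, so there $d(w)$ is negligible compared with $\log(1/\rho(w))$ as $k\to\infty$.

\begin{theorem}\label{two}
For every $\eta>0$ there is a constant $C_\eta$ such that
$$
    |R(w)|\leq C_\eta^{\,d(w)}\,\rho(w)^{-2-\eta}
$$
for all $n$ and all vectors $w$ with $n$ entries in an Abelian group. In particular,
$$
    \log|R(w)|\leq(2+o(1))\log\frac1{\rho(w)}
$$
along every sequence of vectors with $d(w)/\log(1/\rho(w))\to0$, and the constant $2$ is optimal.
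\end{theorem}

We need the Sauer--Shelah lemma \cite{Sa,Sh}. Recall that $\mathcal F\subset\{0,1\}^n$ \emph{shatters} $I\subset[n]$ if every element of $\{0,1\}^I$ is the restriction of a member of $\mathcal F$. If $1\leq d\leq n$ and no set of more than $d$ indices is shattered, then $|\mathcal F|\leq\sum_{i\leq d}\binom ni\leq(en/d)^d$. The following consequence is proved by a standard argument, and we claim no novelty for it. Since $d(w)\leq\log_2(1/\rho(w))$, it gives the bound $\delta(\varepsilon)=O(\varepsilon\log(1/\varepsilon))$ mentioned in the introduction.

\begin{lemma}\label{sauer}
If $d$ is an integer with $1\leq d\leq n$ and $d(w)\leq d$, then $|R(w)|\leq(en/d)^d$.
\end{lemma}
\begin{proof}
For each $x\in R(w)$ select the solution $u\in\{0,1\}^n$ of $Wu=x$ which minimizes $\ell(u):=\sum_j2^ju_j$. The selected vectors form a family $\mathcal F$ with $|\mathcal F|=|R(w)|$.

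Suppose that $\mathcal F$ shatters a set $I$ which is not dissociated. Then there is a non-zero $v\in\{-1,0,1\}^n$, supported in $I$, with $Wv=0$. We have $\ell(v)\neq0$, and we may assume that $\ell(v)>0$. Pick $u\in\mathcal F$ with $u_j=1$ whenever $v_j=1$ and $u_j=0$ whenever $v_j=-1$. Then $u-v\in\{0,1\}^n$, $W(u-v)=Wu$ and $\ell(u-v)<\ell(u)$, a contradiction. So all shattered sets are dissociated, and the Sauer--Shelah lemma applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
Fix $a$ such that $16/(2a-1)\leq\eta/2$. As $K\to\infty$, the product $KP_a(K)$ stays bounded, whereas $KQ(K)\to\infty$ by monotone convergence. Hence we can fix $K$, depending only on $\eta$, such that $E(K,a)\leq2+\eta$. Let $J$ and $S$ be as in Lemma~\ref{peel}, and write $m:=|S|$ and $d:=d(w)$. We may assume that $n\geq1$, and then $d\geq1$. Since $\Phi_J\leq\Phi_{[n]}\leq\log(1/\rho(w))$, inequality \eqref{peel1} gives
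$$
    |R(w)|\leq2^m\rho(w)^{-2-\eta}.
$$
It remains to bound $m/d$. If $m\geq d$, we use \eqref{peel2} and apply Lemma~\ref{basic} ii) and Lemma~\ref{sauer} to $w_S$:
$$
    \frac m{4(1+K)}\leq\Phi_S\leq\log\frac1{\rho(w_S)}\leq\log|R(w_S)|\leq d\log\frac{em}d.
$$
Thus $y=m/d$ satisfies $y\leq4(1+K)\log(ey)$, so it is bounded in terms of $K$ alone. This proves the estimate. The optimality of the constant $2$ follows from Example~\ref{blocks}.
\end{proof}

\begin{remark}
Whether $|R(w)|\leq\rho(w)^{-2}$ holds for every $w$ remains open. The constant $6$ has not been optimized, but our method cannot reach $2$, since $\rho(w)$ enters only through Lemma~\ref{basic} ii). Already for $n=1$ and $G=\Z$ the ratio $\log|R(w)|/\Phi(\frac14)$ is larger than $2.9$.
\end{remark}

\end{document}
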